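\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\w}{\omega}
\newcommand{\Cantor}{{2^\omega}}
\newcommand{\NN}{{\omega^\omega}}
\newcommand{\roth}{{[\omega]^\omega}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}
\newcommand{\nonN}{\operatorname{non}(\mathcal N)}
\newcommand{\covN}{\operatorname{cov}(\mathcal N)}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\x}{\times}
\newcommand{\rest}{\mathord{\upharpoonright}}

\title{Universally meager sets which are not countably perfectly meager}
\author{Claude}
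\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E20; Secondary: 03E17, 03E35, 54E52}
\keywords{universally meager, countably perfectly meager, perfectly meager in the transitive sense, universally null, everywhere meager}

\begin{document}
\maketitle

\begin{abstract}
We construct, in ZFC, a universally meager set of reals with no homeomorphic copy that is countably perfectly meager or perfectly meager in the transitive sense.
Earlier separations of these classes from the universally meager sets needed additional assumptions, such as $\fc\le\aleph_2$.
In contrast, we prove that the two smaller classes consistently coincide.
The methods also give a ZFC example of a universally null set which is not countably perfectly null, and show that a problem of Kraszewski is independent of ZFC.
\end{abstract}

\section{Introduction}

We work with subsets of the Cantor space $\Cantor$, a compact group under coordinatewise addition $\oplus$ modulo $2$.
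Its square is identified with $\Cantor$ by writing the first coordinate on the even numbers and the second one on the odd numbers.
Perfect sets are nonempty by convention.

A set $X$ is \emph{perfectly meager} if $X\cap P$ is meager in $P$ for each perfect set $P$.
It is \emph{universally meager}~\cite{Zak} if it contains no one-to-one Borel image of a nonmeager subset of a Polish space without isolated points.
Two stronger properties ask for $F_\sigma$-sets witnessing the smallness of $X$.
A set $X$ is \emph{countably perfectly meager}~\cite{PZ} if for all perfect sets $P_0,P_1,\dotsc$ there is an $F_\sigma$-set $F\supseteq X$ with $F\cap P_n$ meager in $P_n$ for all $n$.
It is \emph{perfectly meager in the transitive sense}, or \emph{PMT}~\cite{NSW}, if for each perfect set $P$ there is an $F_\sigma$-set $F\supseteq X$ with $F\cap(t\oplus P)$ meager in $t\oplus P$ for all $t\in\Cantor$.
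These notions form a chain.
\[
\text{PMT}\longrightarrow
\begin{matrix}\text{countably}\\ \text{perfectly meager}\end{matrix}\longrightarrow
\begin{matrix}\text{universally}\\ \text{meager}\end{matrix}\longrightarrow
\begin{matrix}\text{perfectly}\\ \text{meager}\end{matrix}
\]
The first arrow follows from a characterization of PMT sets due to Nowik and Weiss (see~\cite[Lemma~2.3]{SWZ}), and the other two can be found in~\cite{PZ,Zak}.

Whether the last arrow can be reversed is independent of ZFC: it cannot under the Continuum Hypothesis~\cite{Zak}, and it can in a model of Bartoszy\'nski~\cite{Bar}.
For the first two arrows there have been only consistent counterexamples.
Nowik and Weiss~\cite{NW} showed that a $Q$-set need not be PMT.
Pol and Zakrzewski~\cite{PZ} proved that every set of cardinality $\fc$ is a one-to-one continuous image of a set which is not countably perfectly meager.
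This separates the middle two classes provided that some universally meager set has cardinality $\fc$.
However, by a result of Miller~\cite{Mil}, it is consistent that no such set exists.
The following theorem covers, in particular, all models where the continuum is small.

\begin{thm}[Weiss~\cite{Wei}, Weiss--Zakrzewski~\cite{WZ}]\label{thm:known}
Assume that $\fc\le\aleph_2$.
Then there are a perfectly meager set which is not PMT and a universally meager set which is not countably perfectly meager.
\end{thm}

Concerning the first arrow, Szewczak, Weiss and Zdomskyy~\cite{SWZ} assumed $\covN=\fb=\fc$ and constructed a countably perfectly meager set, even a Hurewicz one, which is not PMT.
These results leave two problems which, as far as we know, have remained open.

\begin{prob}\label{prb:one}
Are the conclusions of Theorem~\ref{thm:known} provable in ZFC?
\end{prob}

\begin{prob}\label{prb:two}
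Is there, in ZFC, a countably perfectly meager set which is not PMT?
\end{prob}

Our starting point is the method of~\cite{SWZ}.
There, a small subset of $\Cantor\x\Cantor$ is built by choosing points from vertical lines.
The crucial observation is that, since the horizontal axis is compact, a set which is large on every vertical line contains a compact set meeting all of these lines.
We strengthen this observation to a Baire category statement in a space of continuous functions.
A single nonmeager family of functions then does the work of a recursion of length $\fc$, and no set-theoretic assumption is needed.

We answer Problem~\ref{prb:one} in the affirmative (Corollary~\ref{cor:main}) and Problem~\ref{prb:two} in the negative (Theorem~\ref{thm:model}).
Thus the middle arrow is the only one in the chain which is provably irreversible.

\section{Universally meager sets}

The least cardinality of a nonmeager subset of $\Cantor$ is denoted by $\nonM$.
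The same number is obtained in every nonempty Polish space without isolated points.
Identifying subsets of $\w$ with their characteristic functions, we write $\Cantor=\roth\cup\Fin$, where $\roth$ consists of the infinite sets and $\Fin$ of the finite ones.

\begin{thm}\label{thm:main}
Let $T\sub\Cantor$ be a set with $|T|\ge\nonM$.
Then there is a function $\varphi\colon T\to\roth$ whose graph $X\sub\Cantor\x\Cantor$ has the following properties:
\begin{enumerate}
\item the projection of $X$ onto the second coordinate is nonmeager,
\item $X$ is not PMT,
\item $X$ has a homeomorphic copy $X'$ which is not countably perfectly meager,
\item for some countable set $D$, no homeomorphic copy of $X'\cup D$ is countably perfectly meager.
\end{enumerate}
\end{thm}

\begin{rem}
For $|T|=\fc$, the existence of a graph satisfying (3) is the result of Pol and Zakrzewski mentioned above.
The bound $\nonM$ is optimal, by Corollary~\ref{cor:small} below.
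\end{rem}

The proof rests on three lemmas.
For a space $Y$, a set $A\sub\Cantor\x Y$ and a point $x\in\Cantor$, write $A\vert_x:=\{y\in Y:(x,y)\in A\}$.
Call $A$ \emph{vertically dense} if all sections $A\vert_x$ are dense in $Y$.
If $Y$ is Polish, then so is the space $C(\Cantor,Y)$ of continuous functions with the topology of uniform convergence.
The compactness argument in the next proof comes from~\cite[Lemmas~2.4 and~2.5]{SWZ}.

\begin{lem}\label{lem:generic}
Let $Y$ be a Polish space and $G\sub\Cantor\x Y$ be a vertically dense $G_\delta$-set.
Then the functions whose graphs are contained in $G$ form a comeager subset of $C(\Cantor,Y)$.
\end{lem}

\begin{proof}
The set $G$ is an intersection of countably many vertically dense open sets.
Thus it suffices to show that, for each such open set $O$, the set $U$ of all functions in $C(\Cantor,Y)$ with graph contained in $O$ is open and dense.
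It is open because graphs are compact.

Fix a compatible metric $\rho$ on $Y$, a function $h\in C(\Cantor,Y)$ and $\varepsilon>0$.
For each $x\in\Cantor$ pick $y_x\in O\vert_x$ with $\rho(y_x,h(x))<\varepsilon$.
There is a clopen neighborhood $V_x$ of $x$ such that
\[
V_x\x\{y_x\}\sub O\quad\text{and}\quad\rho(y_x,h(x'))<\varepsilon\text{ for all }x'\in V_x.
\]
Finitely many sets $V_{x_0},\dotsc,V_{x_n}$ cover $\Cantor$.
Put $h'(x):=y_{x_i}$, where $i$ is the least number with $x\in V_{x_i}$.
Then $h'$ is continuous, belongs to $U$, and is within $\varepsilon$ of $h$.
\end{proof}

\begin{lem}\label{lem:graph}
Let $Y$ be a nonempty Polish space without isolated points and $T\sub\Cantor$ be a set with $|T|\ge\nonM$.
Then there is a function $\varphi\colon T\to Y$ whose graph meets every vertically dense $G_\delta$-subset of $\Cantor\x Y$.
\end{lem}

\begin{proof}
The space $C(\Cantor,Y)$ has no isolated points, since the locally constant functions are dense in it and their values can be moved slightly.
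So it has a nonmeager subset of cardinality $\nonM$.
List this subset as $\{h_t:t\in T\}$, with repetitions if necessary, and define
\[
\varphi(t):=h_t(t).
\]
Let $G$ be a vertically dense $G_\delta$-set.
By Lemma~\ref{lem:generic}, there is $t\in T$ such that the whole graph of $h_t$ lies in $G$.
In particular, $(t,\varphi(t))\in G$.
\end{proof}

Countable perfect meagerness involves only countably many perfect sets, whereas Lemma~\ref{lem:graph} involves all vertical lines.
To bridge this gap, we hide the first coordinate in the parities of the elements of an infinite set.
For $b\in\roth$, let $b_0<b_1<\dotsb$ be the elements of $b$.
Define a map $\Theta\colon\Cantor\x(\roth\x\Cantor)\to\Cantor\x\Cantor$ by
\[
\Theta(x,b,y):=\bigl(\{2b_n+x(n):n\in\w\},\,y\bigr).
\]

\begin{lem}\label{lem:theta}
The map $\Theta$ is a homeomorphic embedding.
If $H\sub\Cantor\x\Cantor$ is a $G_\delta$-set and $H\vert_q$ is dense for all $q\in\Fin$, then $\Theta^{-1}[H]$ is a vertically dense $G_\delta$-set.
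\end{lem}

\begin{proof}
The sequence of numbers $2b_n+x(n)$ is strictly increasing, and its $n$-th term determines, and is determined by, $b_n$ and $x(n)$.
This gives the first assertion.

By the Baire category theorem, it is enough to prove the second assertion for an open set $H$.
Fix $x\in\Cantor$.
A basic open subset of $\roth\x\Cantor$ prescribes the elements $b_0,\dotsc,b_{n-1}$ and requires that $y$ lie in a nonempty open set $U$.
Let
\[
q:=\{2b_i+x(i):i<n\},
\]
and pick $y\in U\cap H\vert_q$.
Complete the prescribed elements to an infinite set $b$.
If $b_n$ is large enough, then $\Theta(x,b,y)$ is so close to $(q,y)$ that it belongs to $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:graph} to $Y:=\roth$, and let $X$ be the graph of the resulting function $\varphi$.
If $F\sub\Cantor\x\Cantor$ is an $F_\sigma$-set with all sections $F\vert_x$ meager, then $(\Cantor\x\roth)\sm F$ is a vertically dense $G_\delta$-subset of $\Cantor\x\roth$.
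Hence no such set $F$ contains $X$.

(1) Take $F:=\Cantor\x N$, where $N$ is an arbitrary meager $F_\sigma$-set.

(2) The translates of the perfect set $P:=\{0\}\x\Cantor$ are exactly the vertical lines, so no $F_\sigma$-set containing $X$ is meager in all of them.

(3) The spaces $\roth$ and $\roth\x\Cantor$ are both homeomorphic to $\NN$.
Fix a homeomorphism $\psi$ from the first one onto the second one.
By Lemma~\ref{lem:theta}, the set
\[
X':=\{\Theta(t,\psi(\varphi(t))):t\in T\}
\]
is a homeomorphic copy of $X$.
By the same lemma and the choice of $\varphi$,
\begin{equation}\tag{$*$}\label{eq:meet}
X'\text{ meets every $G_\delta$-set $H$ such that $H\vert_q$ is dense for all $q\in\Fin$}.
\end{equation}
Thus no $F_\sigma$-set containing $X'$ is meager in each of the countably many perfect sets $\{q\}\x\Cantor$, where $q\in\Fin$.

(4) Let $D:=\Fin\x\Fin$.
Suppose that $e\colon X'\cup D\to\Cantor$ is a homeomorphic embedding with a countably perfectly meager image.
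By the Lavrentiev Theorem~\cite[Theorem~3.9]{Kec}, we may extend $e$ to a homeomorphic embedding of a $G_\delta$-set $W\supseteq X'\cup D$.
For $q\in\Fin$, the set $W_q:=W\cap(\{q\}\x\Cantor)$ is a dense $G_\delta$-subset of the line $\{q\}\x\Cantor$.
It has no isolated points, so the closure $P_q$ of $e[W_q]$ is perfect.
Take an $F_\sigma$-set $F\supseteq e[X'\cup D]$ which is meager in all sets $P_q$.
As $e[W_q]$ is dense in $P_q$, the set $e^{-1}[F]\cap W_q$ is meager in $W_q$.
Then $H:=W\sm e^{-1}[F]$ is a $G_\delta$-set disjoint from $X'$, and $H\vert_q$ is dense for all $q\in\Fin$.
This contradicts~\eqref{eq:meet}.
\end{proof}

\begin{cor}\label{cor:main}
There is a universally meager set with no countably perfectly meager homeomorphic copy.
In particular, none of its homeomorphic copies is PMT.
\end{cor}

\begin{proof}
By a theorem of Grzegorek~\cite{Gr2} (see also~\cite{Zak}), there is a universally meager set $T$ of cardinality $\nonM$.
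Let $X'$ and $D$ be as in Theorem~\ref{thm:main}.
The set $X'$ admits a continuous injection into $T$, so it is universally meager.
Hence so is $X'\cup D$.
\end{proof}

\section{Countably perfectly meager sets}

Pol and Zakrzewski~\cite{PZ} showed that, consistently, homeomorphisms do not preserve countably perfectly meager sets.
This too holds outright.

\begin{thm}\label{thm:homeo}
There is a countably perfectly meager set with a homeomorphic copy which is not countably perfectly meager.
\end{thm}

\begin{thm}\label{thm:model}
It is consistent with ZFC that the following assertions are equivalent for all sets $X\sub\Cantor$:
\begin{enumerate}
\item $X$ is countably perfectly meager,
\item $g[X]$ is meager for every continuous map $g\colon\Cantor\to\Cantor$,
\item $X$ is PMT.
\end{enumerate}
\end{thm}

Both proofs use the next lemma, which deals with all translates of a perfect set at once.

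\begin{lem}\label{lem:hom}
For all perfect sets $P_0,P_1,\dotsc\sub\Cantor$ there is a continuous homomorphism $g\colon\Cantor\to\Cantor$ such that:
\begin{enumerate}
\item each set $g[P_k]$ has nonempty interior,
\item if $N$ is meager, then $g^{-1}[N]\cap(t\oplus P_k)$ is meager in $t\oplus P_k$ for all $t\in\Cantor$ and $k\in\w$.
\end{enumerate}
\end{lem}

\begin{proof}
Enlarging the sequence, we may assume that each nonempty relatively clopen subset of a term is again a term.
We define continuous homomorphisms $\lambda_n\colon\Cantor\to\{0,1\}$ and finite families $\mathcal E_n$ of perfect sets, so that $\lambda_0,\dotsc,\lambda_{n-1}$ are constant on each member of $\mathcal E_n$.

Let $R_0:=P_0$ and $\mathcal E_0:=\{R_0\}$.
Suppose that $\mathcal E_n$ is given.
Its members are infinite, while finite subsets of $\Cantor$ span finite subgroups.
So we can pick points $x_{E,0},x_{E,1}\in E$ for $E\in\mathcal E_n$ which are, all together, linearly independent over the two-element field.
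Their restrictions to a long enough initial segment of $\w$ remain independent.
Hence there is a continuous homomorphism $\lambda_n$ with $\lambda_n(x_{E,i})=i$ for all $E$ and $i$.
Take a nonempty relatively clopen set $R_{n+1}\sub P_{n+1}$ on which $\lambda_0,\dotsc,\lambda_n$ are constant, and put
\[
\mathcal E_{n+1}:=\{E\cap\lambda_n^{-1}(i):E\in\mathcal E_n,\ i\in\{0,1\}\}\cup\{R_{n+1}\}.
\]
Finally, let $g(x):=(\lambda_0(x),\lambda_1(x),\dotsc)$.

(1) Let $s\in2^k$ be the constant value of $(\lambda_0,\dotsc,\lambda_{k-1})$ on $R_k$, and let $y\in\Cantor$ extend $s$.
For each $n\ge k$, the set
\[
\{x\in R_k:\lambda_j(x)=y(j)\text{ for all }j<n\}
\]
belongs to $\mathcal E_n$, so it is nonempty.
By compactness, $y\in g[R_k]\sub g[P_k]$.

(2) We may assume that $N$ is closed and nowhere dense.
If the closed set $g^{-1}[N]$ had interior points in $t\oplus P_k$, it would contain $t\oplus P_l$ for some $l$.
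Then $N$ would contain $g(t)\oplus g[P_l]$, contrary to~(1).
\end{proof}

\begin{cor}\label{cor:small}
If $g[X]$ is meager for every continuous homomorphism $g\colon\Cantor\to\Cantor$, then $X$ is PMT.
In particular, all sets of cardinality less than $\nonM$ are PMT.
\end{cor}

\begin{proof}
Given a perfect set, take $g$ from Lemma~\ref{lem:hom} and a meager $F_\sigma$-set $N\supseteq g[X]$.
The $F_\sigma$-set $g^{-1}[N]$ is as required.
\end{proof}

Functions $f,y\in\NN$ are \emph{eventually different} if $f(n)\ne y(n)$ for all but finitely many $n$.
By a theorem of Bartoszy\'nski~\cite[Section~2.4]{BJ}, for every family of fewer than $\nonM$ functions there is a function eventually different from all of them.
The use of the Kuratowski--Ulam Theorem below follows Grzegorek's argument~\cite{Gr2}.

\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
Let $\kappa:=\nonM$, and fix a nonmeager set $\{y_\alpha:\alpha<\kappa\}\sub\NN$.
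Choose recursively functions $f_\alpha\in\NN$ for $\alpha<\kappa$, so that $f_\alpha$ is eventually different from $y_\beta$ for all $\beta\le\alpha$ and from $f_\beta$ for all $\beta<\alpha$.
Let $T\sub\roth$ be the image of $\{f_\alpha:\alpha<\kappa\}$ under a homeomorphism from $\NN$ onto $\roth$.
Theorem~\ref{thm:main} gives a graph $X\sub\roth\x\roth$ over $T$ with a homeomorphic copy which is not countably perfectly meager.

Let $Z$ be the image of $X$ under a homeomorphism from $\roth\x\roth$ onto $\roth$.
Then $Z=\{z_\alpha:\alpha<\kappa\}$, and there is a continuous map $u\colon\roth\to\NN$ with $u(z_\alpha)=f_\alpha$ for all $\alpha$.
It remains to show that $Z$ is countably perfectly meager.

Fix perfect sets $P_0,P_1,\dotsc\sub\Cantor$.
For $y\in\NN$, let
\[
F_y:=\{z\in\roth:u(z)\text{ and }y\text{ are eventually different}\}.
\]
The relation $z\in F_y$ is Borel, and for each $z$ it holds only for a meager set of functions $y$.
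Apply the Kuratowski--Ulam Theorem in the spaces $(P_n\cap\roth)\x\NN$.
It follows that, for comeager many $y$, the set $F_y\cap P_n$ is meager in $P_n$ for all $n$.
Pick $\beta<\kappa$ such that $y_\beta$ has this property.

The set $F_{y_\beta}$ is $F_\sigma$ in $\roth$.
Since $\Fin$ is countable, the set $F:=F_{y_\beta}\cup\Fin$ is $F_\sigma$ in $\Cantor$ and meager in each $P_n$.
It contains $z_\alpha$ for all $\alpha\ge\beta$.
By Corollary~\ref{cor:small}, the set $\{z_\alpha:\alpha<\beta\}$ is PMT, and thus it lies in an $F_\sigma$-set $F'$ which is meager in each $P_n$.
Then $Z\sub F\cup F'$.
\end{proof}

For Theorem~\ref{thm:model} we need two facts about forcing.
Let $\mathbb D$ be the tree version of Hechler forcing, that is, Laver forcing with cofinite sets of successors.
It adds a function dominating all functions from the ground model.

\begin{lem}[Brendle--Hru\v s\'ak~\cite{BH}]\label{lem:hitting}
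Consider an extension of a model $W$ by a finite support iteration in which each iterand is either Cohen forcing or $\mathbb D$.
Let $C\in W$ be countable in $W$, and let $A$ be an infinite subset of $C$ in the extension.
Then $W$ contains a sequence $A_0,A_1,\dotsc$ of infinite subsets of $C$ with the following property: if $S\in W$ and $S\cap A_k$ is infinite for all $k$, then $S\cap A$ is infinite.
\end{lem}

In the language of~\cite{BH}, the iteration strongly preserves $\w$-hitting.
The results of that paper give this property for $\mathbb D$ and show that it passes to finite support iterations; the argument goes back to Baumgartner and Dordal~\cite{BD}.
For Cohen forcing, one takes for each condition the set of elements which some extension of it forces into $A$.

The second fact is standard.
For $\sigma\in2^{<\w}$, let $[\sigma]$ be the set of all elements of $\Cantor$ extending $\sigma$.

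\begin{lem}\label{lem:cohen}
Let $c$ be a Cohen real over a model $U$, and let $Q\sub\Cantor\sm U$ be a countable set in $U[c]$.
Then there is a sequence of perfect sets, coded in $U$, such that every closed set coded in $U$ and containing none of them is disjoint from $Q$.
\end{lem}

\begin{proof}
We may assume that $Q=\{q_k:k\in\w\}$, where the enumeration is in $U[c]$.
Fix in $U$ a sequence of names $\dot q_k$ for these points.
For each Cohen condition $s$ forcing that $\dot q_k\notin U$, let
\[
T_{s,k}:=\{\sigma\in2^{<\w}:\text{some extension of $s$ forces }\dot q_k\in[\sigma]\}.
\]
This tree is perfect, because no extension of $s$ decides all values of $\dot q_k$.
Take the sets of branches of these countably many trees.
Let $F$ be a closed set coded in $U$, and suppose that $q_k\in F$.
Some condition $s$ forces that $\dot q_k\in F$ and $\dot q_k\notin U$.
Then $[\sigma]$ meets $F$ for all $\sigma\in T_{s,k}$, and so all branches of $T_{s,k}$ lie in $F$.
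\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
The implications $(2)\Rightarrow(3)\Rightarrow(1)$ hold in ZFC, by Corollary~\ref{cor:small} and the chain in the Introduction.

Start with a model of the Continuum Hypothesis.
Force with the finite support iteration of length $\w_2$ which uses Cohen forcing at even stages, including all limit stages, and $\mathbb D$ at odd stages.
Let $V_\alpha$ be the model obtained after $\alpha$ steps.
For $\alpha<\w_2$, it has only $\aleph_1$ reals.
If $\alpha\le\w_2$ has uncountable cofinality, then each real of $V_\alpha$ belongs to an earlier model.
We prove $(1)\Rightarrow(2)$ in $V_{\w_2}$.

Let $X$ be countably perfectly meager and $g\colon\Cantor\to\Cantor$ be continuous.
To each sequence of perfect sets assign a sequence of closed sets which cover $X$ and none of which contains any of the given perfect sets.
By the usual closing-off argument (compare~\cite{Mil}), there is $\alpha<\w_2$ of cofinality $\w_1$ such that $g$ is coded in $V_\alpha$ and the assignment takes sequences coded in $V_\alpha$ to sequences coded in $V_\alpha$.
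Let $c\in\Cantor$ be the Cohen real added at stage $\alpha$, and let $W:=V_{\alpha+1}=V_\alpha[c]$.
Take a function $d\in\NN$ which dominates all functions from $W$ and satisfies $d(n)>n$ for all $n$.
The set
\[
H:=\{y\in\Cantor:y\rest[n,d(n))=c\rest[n,d(n))\text{ for infinitely many }n\}
\]
is a dense $G_\delta$-set.
We show that $g[X]$ is disjoint from $H$.

Suppose that $p\in X$ and $g(p)\in H$.
Let $C$ be the set of all pairs $(n,\sigma)\in\w\x2^{<\w}$ such that, for some $x\in[\sigma]$, the functions $g(x)$ and $c$ agree on $[n,|\sigma|)$.
Then $C\in W$, and
\[
A:=\{(n,p\rest d(n)):g(p)\rest[n,d(n))=c\rest[n,d(n))\}
\]
is an infinite subset of $C$.
The model $V_{\w_2}$ is an extension of $W$ by an iteration as in Lemma~\ref{lem:hitting}.
Let $A_0,A_1,\dotsc$ be the sequence given by that lemma.

Work in $W$.
Call a number $k$ \emph{good} if there is $n$ such that the set $\{\sigma:(n,\sigma)\in A_k\}$ is infinite.
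For each good $k$ fix such a number $n$ and, by K\"onig's Lemma, a point $q_k\in\Cantor$ each of whose initial segments is extended by infinitely many sequences $\sigma$ with $(n,\sigma)\in A_k$.
By the continuity of $g$ and the definition of $C$, the functions $g(q_k)$ and $c$ agree on $[n,\infty)$.
Since $c\notin V_\alpha$, we get $q_k\notin V_\alpha$.

Apply Lemma~\ref{lem:cohen} to the model $V_\alpha$ and the set of these points $q_k$.
By the choice of $\alpha$, the set $X$ is covered by closed sets coded in $V_\alpha$ which contain none of the resulting perfect sets.
Thus there is a closed set $F$, coded in $V_\alpha$, such that $p\in F$ and $q_k\notin F$ for all good $k$.

If $k$ is not good, then $A_k$ has only finitely many pairs with a given first coordinate.
Hence there is a function $f\in\NN\cap W$ such that $|\sigma|\le f(n)$ whenever $(n,\sigma)\in A_k$ for some $k\le n$ which is not good.
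The set
\[
S:=\{(n,\sigma)\in C:[\sigma]\cap F=\emptyset\text{ or }|\sigma|\le f(n)\}
\]belongs to $W$.
For good $k$, the set $S\cap A_k$ is infinite because $q_k\notin F$.
For the other $k$, it is infinite by the choice of $f$.
Consequently, $S\cap A$ is infinite.
But every set $[p\rest d(n)]$ meets $F$, and $d(n)>f(n)$ for all but finitely many $n$.
So $S\cap A$ is finite, a contradiction.
\end{proof}

\section{More consequences}

\subsection{$\lambda$-sets, $Q$-sets and $\lambda'$-sets}

A set is a \emph{$\lambda$-set} if all its countable subsets are relatively $G_\delta$, and a \emph{$Q$-set} if all its subsets are.
A set $X$ is a \emph{$\lambda'$-set} if every countable set $A\sub\Cantor$ is relatively $G_\delta$ in $X\cup A$.
A set is \emph{universally null} if it has outer measure zero for each finite Borel measure vanishing on points.
We can now tell exactly when examples like that of Nowik and Weiss~\cite{NW} exist.

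\begin{cor}\label{cor:iff}
For the class of $\lambda$-sets, of $Q$-sets, or of universally null sets, the following assertions are equivalent:
\begin{enumerate}
\item some set in the class has cardinality at least $\nonM$,
\item some set in the class is not countably perfectly meager,
\item some set in the class is not PMT.
\end{enumerate}
For the class of $\lambda'$-sets, the assertions \textup{(1)} and \textup{(3)} are equivalent.
\end{cor}

\begin{proof}
Each of the first three classes contains all sets which admit a continuous injection into one of its members.
Thus Theorem~\ref{thm:main} gives $(1)\Rightarrow(2)$.
The implication $(2)\Rightarrow(3)$ is clear, and $(3)\Rightarrow(1)$ follows from Corollary~\ref{cor:small}.

For the last assertion, it suffices to check that a graph $X$ over a $\lambda'$-set $T$ is a $\lambda'$-set.
Let $A\sub\Cantor\x\Cantor$ be countable.
There is a $G_\delta$-set $G$ containing the first projection of $A$ such that $G\cap T$ is countable.
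Removing from $G\x\Cantor$ the countably many points of $X\sm A$ which it contains, we obtain a $G_\delta$-set whose trace on $X\cup A$ is $A$.
\end{proof}

Every $\lambda'$-set is countably perfectly meager: separate it from a countable set which is dense in each of the given perfect sets.
Uncountable $\lambda'$-sets exist in ZFC~\cite{Mil2}.
Therefore the equality $\nonM=\aleph_1$ already implies that some countably perfectly meager set is not PMT.

\subsection{Countably perfectly null sets}

A set is \emph{countably perfectly null}~\cite{WZ} if, for each finite Borel measure vanishing on points, it is contained in an $F_\sigma$-set of measure zero.
Weiss and Zakrzewski obtained the following result under the assumption $\fc\le\aleph_2$.

\begin{thm}
There is a universally null set which is not countably perfectly null.
\end{thm}

\begin{proof}
Let $\mu$ be the Haar measure on $\Cantor$, and let $\nonN$ be the least cardinality of a set which is not $\mu$-null.
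By a theorem of Grzegorek~\cite{Gr1}, there is a universally null set $T\sub\Cantor$ of cardinality $\nonN$.
Take a function $\varphi\colon T\to\Cantor$ whose range is not $\mu$-null.

Compare elements of $\roth$ by eventual domination $\le^*$ of their increasing enumerations.
Fix an unbounded set $B\sub\roth$ which is well ordered by $\le^*$.
Such a set is universally null (see~\cite{Rec}).
Indeed, on a shortest initial segment of positive outer measure, the Borel relation $\le^*$ would have null sections in one direction and conull sections in the other, contrary to the Fubini Theorem.
The set
\[
X:=\{\Theta(t,b,\varphi(t)):t\in T,\ b\in B\}
\]
admits a continuous injection into $T\x B$.
Products of two universally null sets are universally null, and hence so is $X$.

Let $\nu$ be a probability measure on $\Fin$ giving positive mass to each point.
The measure $\nu\x\mu$ vanishes on points.
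Suppose that $F\supseteq X$ is an $F_\sigma$-set which is null for this measure.
Then $F\vert_q$ is $\mu$-null for all $q\in\Fin$, so there is $t\in T$ such that $\varphi(t)$ lies in none of these sections.
The set $\{x:(x,\varphi(t))\in F\}$ is a $\sigma$-compact subset of $\roth$, and thus it is bounded.
But it contains the set $\{2b_n+t(n):n\in\w\}$ for each $b\in B$, a contradiction.
\end{proof}

\subsection{On the problem of Kraszewski}

A set $X$ is \emph{everywhere meager} if $\{x\rest a:x\in X\}$ is meager in $2^a$ for all $a\in\roth$.
Kraszewski~\cite[Problem~1]{Kra} asked whether all PMT sets have this property.
A consistent counterexample to the version for countably perfectly meager sets was given in~\cite{SWZ}.
Lemma~\ref{lem:hom} makes the measure-theoretic recursion from that paper applicable to the original question.
Recall that $\covN$ is the least number of $\mu$-null sets covering $\Cantor$, and that $\covN\le\nonM$.

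\begin{thm}\label{thm:kra}
Assume that $\covN=\fc$.
Then there is a PMT set $X\sub\Cantor\x\Cantor$ whose projection onto the first coordinate is all of $\Cantor$.
\end{thm}

\begin{proof}
Enumerate $\Cantor$ as $\{x_\alpha:\alpha<\fc\}$, and the perfect subsets of the square as $\{P_\beta:\beta<\fc\}$.
Fix a meager set $N\sub\Cantor$ with $\mu(N)=1$.
For each $\beta$, apply Lemma~\ref{lem:hom} to the sets $P_\beta$ and $\{0\}\x\Cantor$, obtaining a homomorphism $g_\beta\colon\Cantor\x\Cantor\to\Cantor$.
The homomorphism $y\mapsto g_\beta(0,y)$ maps $\Cantor$ onto an open subgroup, so preimages of null sets under it are null.
Since $g_\beta(x,y)=g_\beta(x,0)\oplus g_\beta(0,y)$, all vertical sections of $g_\beta^{-1}[N]$ have measure one.

For $\alpha<\fc=\covN$, pick $y_\alpha$ such that $g_\beta(x_\alpha,y_\alpha)\in N$ for all $\beta\le\alpha$.
Let $X:=\{(x_\alpha,y_\alpha):\alpha<\fc\}$.
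For each $\beta$, the set $g_\beta[X]\sm N$ has cardinality less than $\fc=\nonM$.
Thus $g_\beta[X]$ is contained in a meager $F_\sigma$-set.
The preimage of that set under $g_\beta$ is an $F_\sigma$-set which contains $X$ and is meager in every translate of $P_\beta$.
\end{proof}

\begin{cor}
The assertion that all PMT sets are everywhere meager is independent of ZFC.
\end{cor}

\begin{proof}
It fails if $\covN=\fc$, by Theorem~\ref{thm:kra} with $a$ the set of even numbers.
It holds in the model of Theorem~\ref{thm:model}, since the maps $x\mapsto x\rest a$ are continuous on $\Cantor$.
\end{proof}

\section{Comments and open problems}

\subsection{Covering properties}

The set from Corollary~\ref{cor:main} cannot be Hurewicz, because Hurewicz sets without perfect subsets are countably perfectly meager~\cite{PZ}.
It has cardinality $\nonM$, so it is Menger whenever $\nonM<\fd$.

\begin{prob}
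Is there, in ZFC, a universally meager Menger set which is not countably perfectly meager?
\end{prob}

\subsection{Homeomorphic copies of PMT sets}

By Theorem~\ref{thm:homeo}, homeomorphisms do not preserve PMT sets in the model of Theorem~\ref{thm:model}.
In view of Corollary~\ref{cor:small}, a ZFC example would have cardinality at least $\nonM$.

\begin{prob}
Is there, in ZFC, a PMT set of cardinality $\nonM$?
Is there one with a homeomorphic copy which is not PMT?
\end{prob}

\subsection{Reversing two arrows}

Each of the outer arrows in the chain from the Introduction is consistently reversible.
We do not know whether they can be reversed in one model.
By Corollary~\ref{cor:iff}, such a model would satisfy $\nonM>\aleph_1$.

\begin{prob}
Is it consistent that all perfectly meager sets are universally meager and all countably perfectly meager sets are PMT?
\end{prob}

\begin{thebibliography}{99}

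\bibitem{Bar} T. Bartoszy\'nski, \emph{On perfectly meager sets}, Proc. Amer. Math. Soc. \textbf{130} (2002), 1189--1195.

\bibitem{BJ} T. Bartoszy\'nski, H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, Wellesley, 1995.

\bibitem{BD} J. Baumgartner, P. Dordal, \emph{Adjoining dominating functions}, J. Symbolic Logic \textbf{50} (1985), 94--101.

\bibitem{BH} J. Brendle, M. Hru\v s\'ak, \emph{Countable Fr\'echet Boolean groups: an independence result}, J. Symbolic Logic \textbf{74} (2009), 1061--1068.

\bibitem{Gr1} E. Grzegorek, \emph{Solution of a problem of Banach on $\sigma$-fields without continuous measures}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. \textbf{28} (1980), 7--10.

\bibitem{Gr2} E. Grzegorek, \emph{Always of the first category sets}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{6} (1984), 139--147; part II, Suppl. \textbf{10} (1985), 43--48.

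\bibitem{Kec} A. Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York, 1995.

\bibitem{Kra} J. Kraszewski, \emph{Everywhere meagre and everywhere null sets}, Houston J. Math. \textbf{35} (2009), 103--111.

\bibitem{Mil} A. Miller, \emph{Mapping a set of reals onto the reals}, J. Symbolic Logic \textbf{48} (1983), 575--584.

\bibitem{Mil2} A. Miller, \emph{Special subsets of the real line}, in: Handbook of Set-Theoretic Topology, North-Holland, Amsterdam, 1984, 201--233.

\bibitem{NSW} A. Nowik, M. Scheepers, T. Weiss, \emph{The algebraic sum of sets of real numbers with strong measure zero sets}, J. Symbolic Logic \textbf{63} (1998), 301--324.

\bibitem{NW} A. Nowik, T. Weiss, \emph{Not every $Q$-set is perfectly meager in the transitive sense}, Proc. Amer. Math. Soc. \textbf{128} (2000), 3017--3024.

\bibitem{PZ} R. Pol, P. Zakrzewski, \emph{Countably perfectly meager sets}, J. Symbolic Logic \textbf{86} (2021), 1214--1227.

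\bibitem{Rec} I. Rec\l aw, \emph{Some additive properties of special sets of reals}, Colloq. Math. \textbf{62} (1991), 221--226.

\bibitem{SWZ} P. Szewczak, T. Weiss, L. Zdomskyy, \emph{Small Hurewicz and Menger sets which have large continuous images}, arXiv preprint, 2024.

\bibitem{Wei} T. Weiss, \emph{On perfectly meager sets in the transitive sense}, Proc. Amer. Math. Soc. \textbf{130} (2002), 591--594.

\bibitem{WZ} T. Weiss, P. Zakrzewski, \emph{On countably perfectly meager and countably perfectly null sets}, Ann. Pure Appl. Logic \textbf{175} (2024), 103357.

\bibitem{Zak} P. Zakrzewski, \emph{Universally meager sets}, Proc. Amer. Math. Soc. \textbf{128} (2000), 1793--1798.

\end{thebibliography}

\end{document}
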